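\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Generalized Hurwitz matrices, fractional powers of zeros,\\ and an exact criterion for forbidden sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $f(x)=a_0x^n+\cdots+a_n$ be a real polynomial and let $H_M(f)=(a_{Mj-i})_{i,j}$ be its generalized Hurwitz matrix. Holtz, Khrushchev and Kushel showed that $f$ has no zeros in the sector $|\arg z|<\pi/M$ if $H_M(f)$ is totally nonnegative. We turn this implication into an equivalence: the sector is free of zeros if and only if $f$ divides a polynomial whose generalized Hurwitz matrix is totally nonnegative. If the closed sector is free of zeros, the multiplier can be taken to be $(x+1)^N$. No multiplier is needed when all zeros satisfy $|\arg(-z)|\le\pi\lfloor M/2\rfloor/M$, and this angle is best possible for every $M$. We also find the exact zero-free sector, in every degree $n\ge M$, when only the minors up to a given order $r\ge2$ are assumed nonnegative.
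\end{abstract}

\section*{Introduction}

Some of the oldest results on the location of zeros can be phrased in terms of total nonnegativity. A matrix is \emph{totally nonnegative} if all its minors are nonnegative, and \emph{totally positive} if they are all positive. Throughout the paper,
\[
f(x)=a_0x^n+a_1x^{n-1}+\cdots+a_n,\qquad a_0>0,\quad n\ge1,
\]
is a real polynomial, $a_m=0$ for $m<0$ and for $m>n$, and $M$ is a positive integer. The \emph{generalized Hurwitz matrix} of $f$, introduced by Goodman and Sun \cite{GS}, is
\[
H_M(f)=(a_{Mj-i})_{i,j\ge1}.
\]
It is a Toeplitz matrix for $M=1$ and the infinite Hurwitz matrix for $M=2$. In these two cases total nonnegativity is completely described by the zeros.

\begin{theorem}[Aissen, Edrei, Schoenberg, Whitney \cite{AESW}]\label{thm:AESW}
The matrix $H_1(f)$ is totally nonnegative if and only if all zeros of $f$ are real and nonpositive.
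\end{theorem}

\begin{theorem}[Asner \cite{Asner}, Kemperman \cite{Kem}, Holtz and Tyaglov \cite{HT}]\label{thm:Hurwitz}
The matrix $H_2(f)$ is totally nonnegative if and only if all zeros of $f$ lie in the closed left half-plane.
\end{theorem}

One half of each statement is known to extend to all $M$. Put
\[
S_M=\{z\in\mathbb C\setminus\{0\}:\ |\arg z|<\pi/M\}.
\]

\begin{theorem}[Holtz, Khrushchev, Kushel \cite{HKK}]\label{thm:HKK}
If $H_M(f)$ is totally nonnegative, then $f$ has no zeros in $S_M$.
\end{theorem}

Dyachenko \cite{Dya} carried this theorem over to doubly infinite series. Much less has been known in the opposite direction. It is shown in \cite{HKK} that $H_M(f)$ is totally nonnegative when $f$ is stable and $M$ is even, and that this fails for $M=3$. Adm, Garloff and Tyaglov \cite[Section~7]{AGT} posed the problem of finding conditions on the zeros that make $H_M(f)$ totally nonnegative. They point out a sufficient sector, but it shrinks as the degree grows.

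The literal converse of Theorem~\ref{thm:HKK} is false for every $M\ge3$. Indeed, if $\pi/M<\varphi<\pi/2$, then $x^2-2x\cos\varphi+1$ has no zeros in $S_M$ but has a negative coefficient. Our main result says that a polynomial factor always repairs this. Its second part involves the \emph{special minors} of $H_M$. They are the analogues of the Hurwitz determinants and are recalled in Section~\ref{sec:special}.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] The polynomial $f$ has no zeros in $S_M$ if and only if it divides a real polynomial $F$, with positive leading coefficient, for which $H_M(F)$ is totally nonnegative.
\item[(b)] For $M\ge2$ the following are equivalent:
\begin{itemize}
\item[(i)] $f$ has no zeros in the closure of $S_M$;
\item[(ii)] all special minors of $H_M\big((x+1)^Nf\big)$ are positive for every sufficiently large $N$;
\item[(iii)] all special minors of $H_M\big((x+1)^Nf\big)$ are positive for some $N\ge0$.
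\end{itemize}
\end{itemize}
\end{theorem}

The ``if'' part of (a) and the implication (iii)$\Rightarrow$(i) come from \cite{HKK}. The new assertions are their converses. They rest on the following sufficient condition, which allows zeros arbitrarily close to the forbidden sector. Powers of complex numbers are always principal values, and positive powers of $0$ are $0$.

\begin{theorem}\label{thm:power}
Let $M\ge2$, let $Q(y)=\prod_{\nu=1}^n(y+\xi_\nu)$ have nonnegative coefficients, and let
\[
f(x)=\prod_{\nu=1}^n\Big(x+\xi_\nu^{(M-1)/M}\Big).
\]
Then $H_M(f)$ is totally nonnegative. If all coefficients of $Q$ are positive, then all special minors of $H_M(f)$ are positive.
\end{theorem}

Theorem~\ref{thm:power} also gives the exact answer to the problem of Adm, Garloff and Tyaglov among sectors that do not depend on the degree.

\begin{theorem}\label{thm:sector}
Let
\[
\theta_M=\frac{\pi}{M}\Big\lfloor\frac M2\Big\rfloor=
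\begin{cases}\dfrac\pi2&\text{if $M$ is even},\\[2mm] \dfrac\pi2-\dfrac{\pi}{2M}&\text{if $M$ is odd}.\end{cases}
\]
If every nonzero zero $z$ of $f$ satisfies $|\arg(-z)|\le\theta_M$, then $H_M(f)$ is totally nonnegative. For every $\theta\in(\theta_M,\pi]$ there is a real polynomial $f$ whose zeros all satisfy $|\arg(-z)|=\theta$ and for which $H_M(f)$ is not totally nonnegative.
\end{theorem}

Here the case $M=1$ is Theorem~\ref{thm:AESW}, and the case of even $M$ is essentially in \cite{HKK}. Both assertions are new for odd $M\ge3$.

Finally, we sharpen Theorem~\ref{thm:HKK} in its original direction, by asking for only a part of its hypothesis.

\begin{theorem}\label{thm:finite}
Let $n\ge M\ge1$ and $r\ge2$. If all minors of $H_M(f)$ of order at most $r$ are nonnegative, then $f$ has no zeros $z\ne0$ with
\begin{equation}\label{eq:finite}
|\arg z|<\frac{\pi}{M}\cdot\frac{r}{\lfloor n/M\rfloor+r-1}.
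\end{equation}
This angle cannot be increased for any such $n$, $M$ and $r$.
\end{theorem}

For $M=1$ this is a theorem of Schoenberg \cite{Sch}. Letting $r\to\infty$ returns Theorem~\ref{thm:HKK}; if $n<M$, one first multiplies $f$ by $x^M$, which does not change the matrix. For $M=2$, angles of the form \eqref{eq:finite} appear in \cite{AGT} under a different hypothesis, the total nonnegativity of the $n\times n$ Hurwitz matrix.

Section~\ref{sec:special} collects the known facts that we use, and Section~\ref{sec:null} studies null vectors of totally nonnegative matrices. In Section~\ref{sec:power} a Mellin transform converts such a null vector into an exponential sum that oscillates too quickly; this proves Theorem~\ref{thm:power}. Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. The last two sections are devoted to Theorems~\ref{thm:sector} and~\ref{thm:finite}.

\section{Generalized Hurwitz matrices and their special minors}\label{sec:special}

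The entry $a_{Mj-i}$ is unchanged by the shift $(i,j)\mapsto(i+M,j+1)$. The two-sided matrix $(a_{Mj-i})_{i,j\in\mathbb Z}$ therefore has the same minors as $H_M(f)$, and we pass between the two without comment. Note that $H_M(f)$ consists of some of the columns of $H_1(f)$ and, when $M$ is even, of some of the columns of $H_2(f)$.

Let $M\ge2$. The \emph{special minors} of $H_M=H_M(f)$ are the $n$ determinants
\[
H_M(k,r)=H_M\begin{pmatrix}k&k+1&\dots&k+r-1\\1&2&\dots&r\end{pmatrix},
\qquad 1\le k\le M-1,\quad 1\le r\le\Big\lfloor\frac{n+k-1}{M-1}\Big\rfloor .
\]
In \cite{HKK} they are written as products of the leading coefficients produced by a generalized Euclidean algorithm.

\begin{theorem}[{Goodman and Sun \cite[Theorem~2.1]{GS}; see also \cite[Section~4.8]{Pinkus}}]\label{thm:GS}
If all special minors of $H_M(f)$ are positive, then $H_M(f)$ is totally nonnegative and $a_0,\dots,a_n$ are positive.
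\end{theorem}

For $n<M$ this is immediate, because the special minors are then $a_1,\dots,a_n$ and each row has at most one nonzero entry.

We also need three classical facts. The first two can be found in \cite[Chapters~1 and~2]{Pinkus}, and the third is due to P\'olya \cite{Polya}.
\begin{itemize}
\item[(F1)] Every finite totally nonnegative matrix is a limit of totally positive matrices (Whitney).
\item[(F2)] The determinant of a square totally nonnegative matrix is at most the product of a leading principal minor and the complementary principal minor.
\item[(F3)] If a real polynomial $Q$ is positive on $[0,\infty)$, then all coefficients of $(y+1)^NQ(y)$ are positive for every sufficiently large $N$.
\end{itemize}

\section{Null vectors of totally nonnegative matrices}\label{sec:null}

We begin with the signs of the partial sums of a Laplace expansion. For the first row these inequalities go back to Gantmacher and Krein \cite{GK}; for other rows see Fallat and Vishwakarma \cite{FV}. We include a proof of the form that we need.

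\begin{lemma}\label{lem:laplace}
Let $T=(t_{il})$ be a totally nonnegative $r\times r$ matrix and fix a row $p$. Let $g_l$ be $(-1)^l$ times the minor obtained by deleting row $p$ and column $l$, the empty minor being $1$. Then
\[
(-1)^j\sum_{l\ge j}t_{pl}g_l\ge0\quad(p\le j\le r),\qquad\quad
(-1)^j\sum_{l\le j}t_{pl}g_l\ge0\quad(1\le j\le p).
\]
\end{lemma}

\begin{proof}
By (F1) we may take $T$ totally positive. We use induction on $r$. Reversing the order of both the rows and the columns interchanges the two assertions, so it suffices to prove the first. It is trivial for $j=r$, which also settles $r=1$. Let $p\le j<r$, and note that every row other than $p$ is orthogonal to $g$.

Put $s_{il}=t_{il}-t_{ir}t_{rl}/t_{rr}$. Let $T'$ be the $r\times(r-1)$ matrix whose $i$th row is $(s_{i1},\dots,s_{i,r-1})$ for $i<r$ and whose last row is $(t_{r1},\dots,t_{r,r-1})$. A minor of $T'$ that involves the last row equals the corresponding minor of $T$. Any other minor equals $1/t_{rr}$ times the minor of $T$ obtained by adjoining row $r$ and column $r$. Hence $T'$ is totally positive.

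The vector $(g_1,\dots,g_{r-1})$ is orthogonal to the $r-2$ rows of $T'$ other than $p$ and $r$, and $(-1)^lg_l>0$. It is therefore a positive multiple of the vector of signed maximal minors of those rows. Apply the induction hypothesis twice: to $T'$ without its last row, expanding along row $p$, and to $T'$ without row $p$, expanding along the last row. This gives
\[
(-1)^j\sum_{l=j}^{r-1}s_{pl}g_l\ge0,\qquad
(-1)^j\sum_{l=j}^{r}t_{rl}g_l=(-1)^{j-1}\sum_{l\le j-1}t_{rl}g_l\ge0 .
\]
It remains to observe that
\[
\sum_{l=j}^rt_{pl}g_l=\sum_{l=j}^{r-1}s_{pl}g_l+\frac{t_{pr}}{t_{rr}}\sum_{l=j}^rt_{rl}g_l.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:null}
Let $T=(t_{il})$ be a finite totally nonnegative matrix with $r$ columns. Suppose that a set $I$ of $r$ consecutive rows forms a singular block $T_I$. Then there is a nonzero $g\in\mathbb R^r$ such that $T_Ig=0$ and, for $1\le j\le r$,
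\begin{align}
(-1)^j\sum_{l\ge j}t_{il}g_l&\ge0\qquad\text{if } i\le\max I,\label{eq:tail}\\
(-1)^j\sum_{l\le j}t_{il}g_l&\ge0\qquad\text{if } i\ge\min I.\label{eq:head}
\end{align}
\end{lemma}

\begin{proof}
Take totally positive matrices $T^{(m)}\to T$. Since $\det T^{(m)}_I\to0$, the inverses of these blocks are unbounded. After passing to a subsequence, there is a fixed $q\in I$ such that the column of the inverse corresponding to $q$ tends to infinity in norm. Scale this column to a unit vector $g^{(m)}$ with $(-1)^lg^{(m)}_l>0$. It is a positive multiple of the vector of signed maximal minors of the rows $I\setminus\{q\}$ of $T^{(m)}$, and $T_I^{(m)}g^{(m)}\to0$. Along a further subsequence $g^{(m)}$ converges to a unit vector $g$, and $T_Ig=0$.

Fix a row $i$. Insert it in its natural position $p$ among the rows $I\setminus\{q\}$ of $T^{(m)}$, repeating it if it is already one of them. The resulting square matrix is totally nonnegative. Lemma~\ref{lem:laplace} and a passage to the limit give the inequality in \eqref{eq:tail} for $j\ge p$ and the inequality in \eqref{eq:head} for $j\le p$.

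If $i<\min I$ then $p=1$, and if $i>\max I$ then $p=r$; in both cases we are done. If $i\in I$, then $\sum_lt_{il}g_l=0$. So \eqref{eq:tail} for $j=1$ and \eqref{eq:head} for $j=r$ are trivial, while \eqref{eq:tail} for $j\ge2$ is equivalent to \eqref{eq:head} for $j-1$. This supplies all remaining values of $j$.
\end{proof}

The next lemma concerns null vectors on the other side and is used only in Section~\ref{sec:finite}. It is also due to Gantmacher and Krein \cite{GK}.

\begin{lemma}\label{lem:signs}
Let $T$ be a finite totally nonnegative matrix with $r$ columns and rank $r$. If a real row vector $v$ has no zero entries and $vT=0$, then $v$ has at least $r$ sign changes.
\end{lemma}

\begin{proof}
As $T$ has full column rank, the orthogonal complement of its column space varies continuously with $T$. By (F1) we may therefore assume that $T$ is totally positive, without changing the signs in $v$. Suppose that $v$ splits into $\sigma\le r$ maximal runs of constant sign. Add up the rows of $T$ within each run, with weights $|v_i|$. By multilinearity the resulting $\sigma\times r$ matrix has positive maximal minors. But the alternating sum of its rows is zero, a contradiction.
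\end{proof}

\section{Fractional powers of zeros}\label{sec:power}

In this section and the next, whenever $M\ge2$ we write
\[
\mu=\frac{M}{M-1}.
\]
If $Q(y)=\prod(y+\xi_\nu)$ has nonnegative coefficients, then no $\xi_\nu$ is a negative real number. The map $\xi\mapsto\xi^{1/\mu}$ is continuous on $\mathbb C\setminus(-\infty,0)$ and commutes with conjugation there. Hence the polynomial $f$ of Theorem~\ref{thm:power} is real and depends continuously on $Q$.

The heart of the matter is that such an $f$ cannot be a degenerate point of the totally nonnegative region.

\begin{proposition}\label{prop:key}
Let $M\ge2$, and let $Q(y)=\prod_{\nu=1}^n(y+\xi_\nu)=\sum_{d=0}^nq_dy^{n-d}$ have positive coefficients. Put $x_\nu=\xi_\nu^{1/\mu}$ and $f(x)=\prod_{\nu=1}^n(x+x_\nu)$. If $H_M(f)$ is totally nonnegative, then all its special minors are positive.
\end{proposition}

\begin{proof}
Suppose that a special minor $H_M(k,r')$ vanishes. By (F2), $H_M(k,r)=0$ also for the largest admissible order
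\[
r=\Big\lfloor\frac{n+k-1}{M-1}\Big\rfloor\ge1 .
\]
For this $r$ we have
\begin{equation}\label{eq:window}
Mr<n+k+r .
\end{equation}
Apply Lemma~\ref{lem:null} to the columns $1,\dots,r$ of the two-sided matrix, with $I=\{k,\dots,k+r-1\}$. These columns have only finitely many nonzero rows. We obtain a nonzero vector $g$ that satisfies \eqref{eq:tail} and \eqref{eq:head} for all integers $i$ in the stated ranges, with $t_{il}=a_{Ml-i}$.

\medskip\noindent\emph{Step 1: rational functions of constant sign.}
Put $\phi(x)=x^{-n}f(x)$, so that $x^{Ml}\phi(x)=\sum_ia_{Ml-i}x^i$. Since the rows in $I$ annihilate $g$,
\[
\phi(x)\sum_{l=1}^rg_lx^{Ml}=A(x)+B(x),
\]
where the Laurent polynomial $A$ contains only exponents $\le k-1$, and $B$ only exponents $\ge k+r$. Since $a_n\ne0$, the lowest term on the left has exponent at most $Mr-n$, which is less than $k+r$ by \eqref{eq:window}. Therefore $A\ne0$.

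For $j=1,\dots,r+1$ define
\begin{equation}\label{eq:Phi}
\Phi_j(x)=\frac{A(x)}{\phi(x)}-\sum_{l<j}g_lx^{Ml}=\sum_{l\ge j}g_lx^{Ml}-\frac{B(x)}{\phi(x)} .
\end{equation}
By the second expression, the coefficient of $x^i$ in $\phi\,\Phi_j$ is
\[
\sum_{l\ge j}a_{Ml-i}\,g_l\quad\text{if } i\le k+r-1,\qquad\quad
-\sum_{l\le j-1}a_{Ml-i}\,g_l\quad\text{if } i\ge k+r .
\]
By \eqref{eq:tail} and \eqref{eq:head}, all coefficients of $(-1)^j\phi\,\Phi_j$ are nonnegative. The $a_m$ are entries of $H_M(f)$, so $\phi$ is positive on $(0,\infty)$. Hence
\begin{equation}\label{eq:sign}
(-1)^j\Phi_j(t)\ge0\qquad(t>0).
\end{equation}

\medskip\noindent\emph{Step 2: a common Mellin transform.}
Let
\[
b_0=k-1,\qquad b_j=Mj\quad(1\le j\le r),\qquad b_{r+1}=n+k+r .
\]
These numbers increase strictly, by \eqref{eq:window}. We have $\phi(x)\to1$ as $x\to\infty$ and $1/\phi(x)=O(|x|^n)$ as $x\to0$. The two expressions in \eqref{eq:Phi} therefore show that
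\begin{equation}\label{eq:growth}
\Phi_j(x)=O(|x|^{b_{j-1}})\quad(x\to\infty),\qquad\quad \Phi_j(x)=O(|x|^{b_j})\quad(x\to0).
\end{equation}
The finite poles of $\Phi_j$ are among the zeros $-x_\nu$ of $f$, none of which lies on $[0,\infty)$. Summing over the distinct zeros, define
\[
h(s)=\sum\Res_{x=-x_\nu}\frac{\Phi_1(x)\,(-x)^{-s}}{x}=\sum p_\nu(s)\,x_\nu^{-s}.
\]
Each $p_\nu$ is a polynomial whose degree is less than the multiplicity of $-x_\nu$. Since $\Phi_j-\Phi_1$ is a polynomial, we may replace $\Phi_1$ by any $\Phi_j$ in this definition.

Let $b_{j-1}<s<b_j$. Integrate $\Phi_j(x)(-x)^{-s}/x$ along a keyhole contour around the positive half-line. The integrals over the two circles tend to zero by \eqref{eq:growth}. On the upper and lower edges $(-x)^{-s}$ equals $t^{-s}e^{\ii\pi s}$ and $t^{-s}e^{-\ii\pi s}$, respectively. Thus
\begin{equation}\label{eq:mellin}
h(s)=\frac{\sin\pi s}{\pi}\int_0^\infty\Phi_j(t)\,t^{-s-1}\,dt\qquad(b_{j-1}<s<b_j,\quad 1\le j\le r+1).
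\end{equation}

\medskip\noindent\emph{Step 3: $h$ alternates along a progression with difference $\mu$.}
Consider the $n+1$ points
\[
s_m=\mu m+\frac1M,\qquad m=k-1,\,k,\,\dots,\,n+k-1 .
\]
Write $m=(M-1)u+v$ with integers $u,v$ and $0\le v\le M-2$. Then $0\le u\le r$ by the choice of $r$, and
\[
s_m=Mu+v+\Big(\frac{v}{M-1}+\frac1M\Big),
\]
where the bracket lies strictly between $0$ and $1$. So $s_m$ is not an integer, its integer part is $Mu+v=m+u$, and $Mu<s_m<M(u+1)$. Moreover,
\[
b_0\le m<s_m<m+u+1\le b_{r+1}.
\]
It follows that $b_u<s_m<b_{u+1}$, and that $\sin\pi s_m$ has the sign $(-1)^{m+u}$. Now \eqref{eq:sign} and \eqref{eq:mellin}, with $j=u+1$, give
\begin{equation}\label{eq:alt}
(-1)^{m+1}h(s_m)\ge0 .
\end{equation}
For $m=k-1$ we have $u=0$, and the inequality is strict because $\Phi_1=A/\phi$ is not identically zero.

\medskip\noindent\emph{Step 4: the contradiction.}
Since $x_\nu^{\mu}=\xi_\nu$, we have
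\[
h(s+\mu d)=\sum p_\nu(s+\mu d)\,x_\nu^{-s}\,\xi_\nu^{-d}\qquad(d=0,1,2,\dots).
\]
The polynomial $\sum_d(-1)^dq_dy^d=\prod_\nu(1-\xi_\nu y)$ vanishes at $1/\xi_\nu$ to an order greater than $\deg p_\nu$. Therefore
\[
\sum_{d=0}^n(-1)^dq_d\,h(s+\mu d)=0\qquad\text{for all } s.
\]
Take $s=s_{k-1}$. By \eqref{eq:alt}, every term of this sum becomes nonnegative after multiplication by $(-1)^k$, and the term with $d=0$ becomes positive. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Suppose first that $Q$ has positive coefficients. Then so does
\[
Q_\tau(y)=(1-\tau)(y+1)^n+\tau Q(y),\qquad0\le\tau\le1 .
\]
Let $f_\tau$ be the polynomial associated with $Q_\tau$, and let $E$ be the set of those $\tau$ for which all special minors of $H_M(f_\tau)$ are positive. This set is open in $[0,1]$.

It is also closed. Indeed, if $\tau$ is a limit of points of $E$, then $H_M(f_\tau)$ is totally nonnegative by Theorem~\ref{thm:GS} and continuity, so $\tau\in E$ by Proposition~\ref{prop:key}. Finally, $f_0=(x+1)^n$, and $H_M(f_0)$ is totally nonnegative as a submatrix of $H_1(f_0)$. Proposition~\ref{prop:key} gives $0\in E$. Hence $1\in E$, and $H_M(f)$ is totally nonnegative by Theorem~\ref{thm:GS}.

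If $Q$ has only nonnegative coefficients, apply this to $Q(y)+\varepsilon(1+y+\dots+y^{n-1})$ and let $\varepsilon\to0^+$.
\end{proof}

\noindent\textbf{Remark.} The exponent $(M-1)/M$ in Theorem~\ref{thm:power} cannot be replaced by any $\gamma$ with $(M-1)/M<\gamma\le1$. For $Q(y)=y^n+1$, the resulting polynomial would have a zero of argument $\pi-\gamma\pi(n-1)/n$. This zero lies in $S_M$ when $n$ is large, which Theorem~\ref{thm:HKK} forbids.

\section{Main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (b). Assume (i) and write $f(x)=a_0\prod(x+x_\nu)$. Then $x_\nu\neq0$ and
\[
|\arg x_\nu|<\pi-\frac\pi M=\frac\pi\mu .
\]
The numbers $\xi_\nu=x_\nu^\mu$ therefore lie off $(-\infty,0]$ and satisfy $\xi_\nu^{1/\mu}=x_\nu$. The real monic polynomial $Q(y)=\prod(y+\xi_\nu)$ has no zeros on $[0,\infty)$, so it is positive there. By (F3), $(y+1)^NQ(y)$ has positive coefficients for all large $N$. The polynomial that Theorem~\ref{thm:power} associates with it is $(x+1)^Nf(x)/a_0$. This proves (ii), and (ii) clearly implies (iii).

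Assume (iii). By Theorem~\ref{thm:GS}, $F=(x+1)^Nf$ has positive coefficients, so a zero of $F$ in the closure of $S_M$ must be nonreal. Rotate such a zero and its conjugate slightly towards the positive half-line. The special minors remain positive, so we obtain a polynomial with a totally nonnegative matrix $H_M$ and a zero in $S_M$. This contradicts Theorem~\ref{thm:HKK}, and (i) follows.

In (a), the ``if'' part is Theorem~\ref{thm:HKK} applied to $F$. For the converse, let $f$ have no zeros in $S_M$. If $M=1$, take $F=f$ and use Theorem~\ref{thm:AESW}. If $M\ge2$, separate the zeros on the boundary of the sector:
\[
f(x)=x^{e}f_1(x)\prod_{j}\big(x-\rho_je^{\ii\pi/M}\big)\big(x-\rho_je^{-\ii\pi/M}\big),\qquad\rho_j>0,
\]
where $f_1$ has no zeros in the closure of $S_M$. By (b), applied to $(x+1)f_1$, and by Theorem~\ref{thm:GS}, the matrix $H_M\big((x+1)^Nf_1\big)$ is totally nonnegative for some $N$. The polynomial
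\[
F(x)=x^e(x+1)^Nf_1(x)\prod_j\big(x^M+\rho_j^M\big)
\]
is divisible by $f$. Multiplying a polynomial by $x$ does not change its matrix $H_M$. Multiplying it by $x^M+\rho^M$ adds to each column of the two-sided matrix $\rho^M$ times the preceding column. This is a multiplication by a nonnegative bidiagonal matrix, which preserves total nonnegativity by the Cauchy--Binet formula. Hence $H_M(F)$ is totally nonnegative.
\end{proof}

The proof makes the exponent $N$ computable, since any $N$ that works for $Q$ in (F3) works for $f$.

\begin{example}
Let $M\ge3$ and $f(x)=x^2-2x\cos\varphi+1$ with $\pi/M<\varphi<\pi/2$, as in the Introduction. Then $Q(y)=y^2-2y\cos\delta+1$, where $\delta=\mu(\varphi-\pi/M)$. For $1\le m\le N+1$, the coefficient of $y^m$ in $(y+1)^NQ(y)$ equals
\[
\binom{N}{m-1}\left(\frac{(N+1)(N+2)}{m(N+2-m)}-2-2\cos\delta\right)\ \ge\ 2\binom{N}{m-1}\left(\frac{N}{N+2}-\cos\delta\right).
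\]
So $H_M\big((x+1)^Nf\big)$ is totally nonnegative as soon as $N\ge2\cos\delta/(1-\cos\delta)$.
\end{example}

\section{The largest sector that guarantees total nonnegativity}\label{sec:sector}

We now ask when the multiplier can be dispensed with.

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
\emph{Sufficiency.} For $M=1$ use Theorem~\ref{thm:AESW}. For even $M$ use Theorem~\ref{thm:Hurwitz} and the fact that $H_M(f)$ is a submatrix of $H_2(f)$.

Let $M\ge3$ be odd, so that $\theta_M=\pi/(2\mu)$. Write $f(x)=a_0\prod(x+x_\nu)$. The numbers $\xi_\nu=x_\nu^\mu$ lie in the closed right half-plane and satisfy $\xi_\nu^{1/\mu}=x_\nu$. Hence $\prod(y+\xi_\nu)$ is a product of real linear and quadratic factors with nonnegative coefficients, and Theorem~\ref{thm:power} applies.

\medskip\noindent\emph{Sharpness.} Put $w(x)=1+2x\cos\theta+x^2$. If $\theta>\pi/2$, then $w$ has a negative coefficient and is the required example. This settles the case of even $M$.

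Now let $M$ be odd and $0<\theta\le\pi/2$. Assume that $H_M(f)$ is totally nonnegative for every $f$ whose zeros all satisfy $|\arg(-z)|=\theta$. We must show that $\theta\le\theta_M$.

Fix $\eta>0$, let $q=e^{-4\eta}$, and consider the theta product
\[
L(x)=\frac{w(x)}{x}\prod_{l\ge1}w(q^lx)\,w(q^l/x)=\sum_{m\in\mathbb Z}c_mx^m,
\]
which converges locally uniformly in $\mathbb C\setminus\{0\}$. Up to a power of $x$, each partial product is a palindromic polynomial covered by our assumption. Passing to the limit, we see that $(c_{Mj-i})_{i,j\in\mathbb Z}$ is totally nonnegative.

The identity $w(1/x)=w(x)/x^2$ gives $L(qx)=q^{-1}x^{-2}L(x)$, that is, $c_{m+2}=q^{m+1}c_m$. Therefore
\[
c_m=e^{-\eta m^2}\big(\alpha+(-1)^m\beta\big)
\]
with real $\alpha$ and $\beta$. Here $\alpha>0$, because the $c_m$ are nonnegative and not all zero. Introduce the function
\[
\Theta_\eta(\psi)=\sum_{m\in\mathbb Z}e^{-\eta m^2+\ii m\psi}=\sqrt{\frac\pi\eta}\,\sum_{l\in\mathbb Z}e^{-(\psi+2\pi l)^2/(4\eta)} .
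\]
The second form, given by Poisson summation, shows that $\Theta_\eta$ is positive and that
\begin{equation}\label{eq:asym}
\lim_{\eta\to0^+}4\eta\log\Theta_\eta(\psi)=-\psi^2\qquad(0\le\psi\le\pi).
\end{equation}
Since $L$ vanishes at $e^{\ii(\pi-\theta)}$, we have
\begin{equation}\label{eq:ab}
\alpha\,\Theta_\eta(\pi-\theta)+\beta\,\Theta_\eta(\theta)=0 .
\end{equation}

Next observe that
\[
(Mj-i)^2=M(j-i)^2+(M^2-M)j^2-(M-1)i^2,
\]
and that $Mj-i\equiv j-i\pmod2$ because $M$ is odd. Multiplying rows and columns by positive numbers thus turns $(c_{Mj-i})$ into the symmetric Toeplitz matrix $(d_{j-i})$, where
\[
d_m=e^{-M\eta m^2}\big(\alpha+(-1)^m\beta\big).
\]
Its principal minors are nonnegative, so its finite principal blocks are positive semidefinite. Testing the $N\times N$ block on the vector $((-1)^i)_i$ gives $\sum_{|m|<N}(1-|m|/N)(-1)^md_m\ge0$. As $N\to\infty$ we obtain
\[
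\alpha\,\Theta_{M\eta}(\pi)+\beta\,\Theta_{M\eta}(0)\ge0 .
\]
Together with \eqref{eq:ab} this yields
\[
\frac{\Theta_{M\eta}(\pi)}{\Theta_{M\eta}(0)}\ \ge\ \frac{\Theta_\eta(\pi-\theta)}{\Theta_\eta(\theta)}\qquad\text{for every }\eta>0 .
\]
Take logarithms, multiply by $4\eta$ and let $\eta\to0^+$. By \eqref{eq:asym},
\[
-\frac{\pi^2}{M}\ \ge\ \theta^2-(\pi-\theta)^2=2\pi\theta-\pi^2 ,
\]
which says that $\theta\le\pi/2-\pi/(2M)$.
\end{proof}

\section{Minors of bounded order and zero localization}\label{sec:finite}

The argument of this section counts the sign changes of a sequence $\Im(e^{-\ii\chi}w^m)$. This device is classical and goes back to Obreschkoff and Schoenberg; see Karp \cite{Karp} for references and for a recent application to Wronskians. In our setting a direct count gives \eqref{eq:finite} with $n/M$ in place of $\lfloor n/M\rfloor$. The sharp bound comes from merging the first $M$ rows and the last $M$ rows.

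\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $\ell=\lfloor n/M\rfloor\ge1$ and $K=M(\ell+r-1)$. The coefficients of $f$ are nonnegative, so $f$ has no positive zeros. Suppose that $f$ has a zero $z$ in the sector \eqref{eq:finite}. Conjugating if necessary, we may assume that $w=1/z$ has an argument $\theta$ with
\[
0<\theta<\frac{r\pi}{K}\le\frac\pi M .
\]
We have $\sum_ma_mw^m=0$. Consider the row vectors
\[
t_m=(a_m,\,a_{m-M},\,\dots,\,a_{m-M(r-1)}),\qquad m\in\mathbb Z,
\]
which satisfy $\sum_mw^mt_m=0$. After the order of both rows and columns is reversed, they form $r$ columns of the two-sided matrix. So they form a totally nonnegative matrix.

Let $e_1,\dots,e_r$ be the unit row vectors. Since $n<M(\ell+1)$, we have $t_m=0$ unless $0\le m<K+M$, and
\[
t_u=a_ue_1,\qquad t_{K+u}=a_{M\ell+u}\,e_r\qquad(0\le u<M).
\]
Therefore
\begin{equation}\label{eq:merged}
\beta_0e_1+\sum_{m=M}^{K-1}w^mt_m+w^K\beta_1e_r=0,\qquad\text{where}\quad
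\beta_0=\sum_{u=0}^{M-1}a_uw^u,\quad\beta_1=\sum_{u=0}^{M-1}a_{M\ell+u}w^u .
\end{equation}
Let $T$ be the matrix with rows $e_1,t_M,\dots,t_{K-1},e_r$. If $\beta_1=0$, we omit the last row and all mention of $\beta_1$ below. Placing $e_1$ on top and $e_r$ at the bottom preserves total nonnegativity, so $T$ is totally nonnegative. It has rank $r$, because the rows $e_1,t_M,t_{2M},\dots,t_{M(r-1)}$ form a nonsingular triangular matrix.

Since $a_0>0$ and $(M-1)\theta<\pi$, we have $\beta_0\ne0$. The arguments $\psi_0,\psi_1$ of $\beta_0,\beta_1$ lie in $[0,(M-1)\theta]$. Moreover,
\[
\Im\big(\beta_0\overline{\beta_1}\big)=\sum_{0\le u<v<M}
\begin{vmatrix}a_v&a_{M\ell+v}\\a_u&a_{M\ell+u}\end{vmatrix}\,|w|^{u+v}\sin\big((v-u)\theta\big)\ \ge\ 0,
\]
since the determinants are minors of $H_M(f)$ of order $2\le r$. Hence $\psi_1\le\psi_0$, and the coefficients in \eqref{eq:merged} have the arguments
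\[
\psi_0<M\theta<(M+1)\theta<\dots<(K-1)\theta<K\theta+\psi_1,
\]
all of which are smaller than $\psi_0+r\pi$.

Choose $\chi$ slightly less than $\psi_0$, so that these arguments lie in $(\chi,\chi+r\pi)$ and none of them is congruent to $\chi$ modulo $\pi$. Multiply \eqref{eq:merged} by $e^{-\ii\chi}$ and take imaginary parts. We obtain a real row vector that annihilates $T$, has no zero entries, and has at most $r-1$ sign changes. This contradicts Lemma~\ref{lem:signs}.

For sharpness we use the extremal polynomial of Schoenberg \cite{Sch} (see also \cite[Theorem~4.2]{Karp}),
\[
P(t)=\prod_{\nu=1}^{\ell}\Big(t+e^{\ii\pi(2\nu-\ell-1)/(\ell+r-1)}\Big).
\]
All minors of $H_1(P)$ of order at most $r$ are nonnegative, and $P$ has a zero of argument $r\pi/(\ell+r-1)$. The polynomial $f(x)=x^{n-M\ell}P(x^M)$ has degree $n$, and $H_M(f)$ is $H_1(P)$ with zero rows inserted. So $f$ satisfies the hypothesis of the theorem and has a zero of argument $r\pi/K$, on the boundary of the sector \eqref{eq:finite}.
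\end{proof}

\end{document}
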